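# Trees, Paths, and Intervals: Sharp Thresholds for the Linear-Depth SETH

Claude

*Autonomous unpublished manuscript*

## Abstract

Lampis organized the weakenings of the Strong Exponential Time Hypothesis into five equivalence classes. His central theorem says that beating brute force for circuits of depth $\varepsilon n$, that is, refuting the LD-C-SETH, is equivalent to beating it for SAT with a modulator to any constant width. We determine the widths at which this equivalence begins, extend it to all classes of bounded clique-width that contain the forests, and show that the optimal exponents of all the problems involved coincide.

For $q$-Coloring, Max Cut and Weighted Independent Set, the equivalence holds already for the parameter feedback vertex set. For SAT and unweighted Independent Set it holds from treewidth 2. In contrast, $q$-Coloring with a modulator to disjoint paths is equivalent to CNF-SAT. Thus one half of a conjecture of Lampis fails, and the other half holds in the form he proposed. We also identify the satisfiability problem that corresponds exactly to unweighted Independent Set with a modulator to an interval graph.

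For the upper bounds we prove that a $(\max,+)$ circuit of depth $d$ on $b$-bit inputs has a Boolean circuit of depth $O(d+b)$.

## 1 Introduction

Suppose that we are given a graph together with $k$ vertices whose removal leaves a forest, and we want to know whether the graph is 3-colorable. We can try all $3^k$ colorings of these vertices and extend each one by a pass over the forest. What would it take to replace $3^k$ by $2.99^k$?

A forest looks like a weak computing device, since each vertex tells its parent very little. One might therefore expect a faster algorithm for CNF-SAT to be enough. We show that this is correct when the trees are paths. For arbitrary trees, the problem is exactly as hard as satisfiability of unrestricted Boolean formulas, and it gets no harder if the forest is replaced by any graph of bounded clique-width. This paper locates such thresholds for several basic problems.

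### 1.1 Background and Motivation

A *modulator* to a graph class $\mathcal C$ is a vertex set whose deletion leaves a member of $\mathcal C$. We write $\mathcal C+kv$ for the graphs given with such a set of size $k$.

Lampis [17] classified many problems of this kind by the hypothesis that a faster algorithm would refute. His five classes correspond to bounded-width SAT, bounded-width Max-SAT, circuits of depth $\varepsilon n$, 2-SAT backdoors, and general circuits. The third hypothesis is the LD-C-SETH. He showed it equivalent to the optimality of brute force for SAT and $q$-Coloring with modulators to constant pathwidth, constant treewidth or logarithmic tree-depth. He placed Independent Set on Cograph$+kv$ and Block$+kv$ graphs in the same class.

He then asked three specific questions [17, Section 1.5].

1. What is the complexity of unweighted Independent Set on Interval$+kv$ graphs?
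2. Is $q$-Coloring easier than the LD-C-SETH when the modulator leaves a forest, or a union of paths? He conjectured that it is in both cases, and suggested a reduction to CNF-SAT as evidence.
3. What is the least $c$ for which Independent Set with a modulator to treewidth $c$ is equivalent to the LD-C-SETH?

These questions have since gained importance. Refutations of the ETH, and hence of the SETH, were announced in October 2026 by OpenAI and by Anthropic; see Gaspers [13] for a proof and references. A lower bound that rests only on the bottom class now says nothing, so we need to know which surviving hypothesis each problem corresponds to.

### 1.2 Summary of Results

The *exponent* of a problem whose brute-force algorithm tries $q^k$ assignments is the infimum of all $s$ for which it can be solved in time $q^{sk}$ times a polynomial. Let $s_{\rm F}$ and $s_{\rm CNF}$ be the exponents of satisfiability for general formulas and for CNF formulas of unbounded width. The LD-C-SETH says that $s_{\rm F}=1$. We call the statement $s_{\rm CNF}=1$ the CNF-SETH.

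Our main result, Theorem 4, says that the exponent is exactly $s_{\rm F}$ throughout the following ranges. Weights are given in unary.

| Problem | From a modulator to | Up to a modulator to |
|---|---|---|
| SAT, MaxSAT | treewidth 2, or pathwidth 3 | logarithmic tree-depth |
| $q$-Coloring, $q\ge3$ | forests | bounded clique-width |
| Weighted Independent Set | forests | bounded clique-width |
| Independent Set | treewidth 2 | bounded clique-width |
| Max Cut | forests | bounded treewidth |

This contains the central equivalence theorem of [17]. It also applies at the subexponential scale: any one of these problems can be solved in time $2^{o(k)}n^{O(1)}$ if and only if $\mathrm{W[SAT]}=\mathrm{FPT}$. The three questions receive the following answers.

1. Independent Set on Interval$+kv$ graphs has the same exponent as satisfiability of deterministic branching programs with order-preserving transitions. This exponent is at least $s_{\rm F}$ (Theorem 18).
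2. For forests, $q$-Coloring is equivalent to the LD-C-SETH, contrary to the conjecture. For paths, the proposed reduction exists, and the problem is equivalent to the CNF-SETH (Theorem 15).
3. The answer is $c=2$, unless the LD-C-SETH is false. For $c=1$, an algorithm with running time $1.5214^kn^{O(1)}$ is already known [20]. If the modulator vertices may carry weights, the answer becomes $c=1$.

For SAT, the constants 2 and 3 cannot be lowered by a reduction that preserves the set of good assignments to the modulator, unless $\mathrm{NC}^1=\mathrm{ACC}^0$ (Proposition 14).

### 1.3 Overview of Techniques

1. The upper bounds evaluate a dynamic program by a Boolean circuit of logarithmic depth. Even an extra factor of $\log\log n$ in the depth would be too much. We therefore process numbers from the most significant digit downwards, in a redundant notation, so that a gate starts working long before its inputs are complete.
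2. For Weighted Independent Set, a tree can compute a formula, but every true internal gate also adds to the objective. We cancel these contributions with additional trees. What remains is linear in the input and is cancelled by the weights of the modulator.
3. For colorings of paths, an obstruction is a chain of forced colors. Whenever such a chain meets an unexamined modulator vertex, it has a constant probability of ending soon. Short chains can be written as a CNF formula, and long chains are rare enough to branch on.

### 1.4 Previous Work

Lokshtanov, Marx and Saurabh [19] proved the $q^k$ lower bound for $q$-Coloring parameterized by feedback vertex set. Jaffke and Jansen [15] extended it, under the SETH, to modulators to paths. Our coloring gadgets use the same propagation of forced colors. Hegerfeld and Kratsch [14] and Esmer, Focke, Marx and Rzążewski [11] gave SETH-based bounds for other modulators.

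After the refutation of the ETH, Kundu, Panolan, Saurabh, Xue and Zehavi [16] noted that the feedback vertex set bound for coloring survives under the CNF-SETH. Lampis and Vasilakis [18] studied subexponential versions of the hypotheses for pathwidth and for low-depth circuits.

The equivalence for MaxSAT with a modulator to logarithmic tree-depth is stated in [17, Section 4.4], where it supplies the upper bounds for cographs and block graphs. One step of that proof uses distributivity to rewrite a $(\max,+)$ tree with $d$ leaves as a maximum of $O(d)$ sums. This count appears to be incorrect. For a complete tree with alternating layers, two more layers take the number of sums from $a$ to $2a^2$, which gives $2^{\Theta(\sqrt d)}$ sums. Theorem 3 replaces this step, so those statements of [17] do hold.

The method behind Theorem 3 is the signed-digit on-line arithmetic of Avizienis [4] and of Trivedi and Ercegovac [24]. Tropical circuits of logarithmic depth were studied by Allender, Krebs and McKenzie [2]. We are not aware of an earlier statement of our depth bound. We also use Schuler's width reduction [22] and the balanced encoding of Cygan et al. [9].

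### 1.5 Discussion and Directions for Further Work

We do not collapse or refute any of the four upper classes of [17]. In particular, the recent algorithms for bounded-width Max-SAT [3, 12] have savings that depend on the clause width, and we do not remove this dependence.

Two questions remain about our own results. First, we do not know whether the exponent for interval graphs equals $s_{\rm F}$. It would if compositions of non-decreasing maps could be evaluated in $\mathrm{NC}^1$. That task is closely related to reachability in layered grid graphs of out-degree one [1]. Second, our upper bounds do not cover weights given in binary.

### 1.6 Paper Organization

Section 2 fixes notation and Section 3 proves the depth bound for tropical circuits. Section 4 contains the main theorem. Sections 5 and 6 treat paths and interval graphs.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$, and $\alpha(G)$ for the independence number. Formulas and circuits have fan-in at most two. For a CNF formula $\phi$ and a variable set $M$, we write $\phi-M$ for the primal graph with the vertices of $M$ deleted. Clauses may be repeated. Optimization problems come with a target value. Modulators are part of the input, as is an elimination forest when we speak of logarithmic tree-depth.

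We use the following standard facts.

- A formula $\Phi$ can be converted in polynomial time into an equivalent formula of depth $O(\log|\Phi|)$ [23].
- A formula of depth $d$ can be converted into a permutation branching program of width 5 and length $2^{O(d)}$. The program evaluates to a fixed 5-cycle on satisfying assignments and to the identity on the others [5].
- For fixed treewidth, one can compute a tree decomposition of constant width in polynomial time [10]. Removing centroid bags recursively then gives an elimination forest of logarithmic depth.
- Bounded treewidth implies bounded clique-width [8]. For fixed clique-width, an expression with a constant number of labels can be found in polynomial time [21].

Let the instances $I$ of a problem $\Pi$ come with $k$ distinguished variables or vertices, each with $q$ states. Here $q$ is the number of colors for coloring, and $q=2$ unless stated otherwise. The *exponent* $s(\Pi)$ is the infimum of all $s>0$ such that $\Pi$ can be solved in time $q^{sk}|I|^{O(1)}$. The degree of the polynomial may depend on $s$.

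The LD-C-SETH [17] states that for no $\varepsilon>0$ can satisfiability of $n$-input circuits $C$ of depth at most $\varepsilon n$ be decided in time $(2-\varepsilon)^n|C|^{O(1)}$. The next observation is implicit in [17].

**Lemma 1.** *The LD-C-SETH holds if and only if $s_{\rm F}=1$.*

*Proof.* Suppose formulas can be solved in time $2^{sn}|\Phi|^c$ with $s<1$. A circuit of depth $\varepsilon n$ unfolds into a formula of size $O(2^{\varepsilon n})$, and $2^{s+c\varepsilon}\le2-\varepsilon$ for small $\varepsilon$.

Conversely, suppose the LD-C-SETH fails for $\varepsilon$. Balance a given formula to depth at most $c\log|\Phi|$. If $c\log|\Phi|\le\varepsilon n$, use the circuit algorithm. Otherwise $2^n\le|\Phi|^{c/\varepsilon}$, and brute force takes polynomial time. ∎

A *$q$-ary formula* has variables ranging over $[q]$ and is a Boolean formula in the atoms $[x_i=a]$. A *$q$-ary CNF* is a list of partial assignments, called *patterns*. An assignment satisfies it if it extends no pattern.

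**Lemma 2.** *For every fixed $q\ge2$, satisfiability of $q$-ary formulas has exponent $s_{\rm F}$, and satisfiability of $q$-ary CNFs has exponent $s_{\rm CNF}$.*

*Proof.* We reduce alphabet $[p]$ to alphabet $[q]$ for arbitrary $p,q\ge2$. Given $\eta>0$, choose $r,t$ with $p^r\le q^t\le p^{(1+\eta)r}$ and a surjection $[q]^t\to[p]^r$. Represent each group of $r$ old variables by $t$ new ones. If there were $k$ variables, there are now $O(p^{(1+\eta)k})$ assignments. An atom becomes a formula of constant size, which proves the first claim.

A pattern on $w$ variables becomes at most $q^{tw}$ patterns, so for CNFs we first reduce the width as in [22]. Let $s$ exceed the $q$-ary exponent, let $m$ be the number of patterns, and put $w=\lceil\log_p(m+1)/s\rceil$. While some pattern has more than $w$ variables, let $\pi$ be its restriction to $w$ of them, and branch. In one branch, replace the pattern by $\pi$. In the other, fix these variables according to $\pi$ and simplify.

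A sequence of branchings contains at most $m$ replacements. Hence at most $\binom{m+j}{j}\le(m+1)^j\le p^{sjw}$ leaves are reached with exactly $j$ fixings. Such a leaf has $k-jw$ variables and width $O(\log m)$. It is solved in time $p^{(1+\eta)s(k-jw)}$ times a polynomial. Summing over $j$ proves the claim. ∎

## 3 Tropical Circuits and Boolean Depth

A *tropical circuit* has binary $\max$ and $+$ gates. We count constants among its inputs.

**Theorem 3.** *Let $C$ be a tropical circuit of depth $d$ whose inputs are non-negative integers of $b\ge1$ bits. In time polynomial in $|C|$ and $b$, one can construct a Boolean circuit of depth $O(d+b)$ that computes the output of $C$ in binary.*

The difficulty is that binary addition passes information from low digits to high digits, while comparison passes it the other way. With redundant digits, both operations can work from the high end.

*Proof.* All gate values are smaller than $2^B$, where $B=b+d$. Divide them by $2^B$. A *stream* for $v\in[0,1)$ is a sequence of integers $(a_j)_{j\in\mathbb Z}$ with
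$$a_j=0\quad(j\le0),\qquad |2^jv-a_j|\le1\quad\text{for all }j.$$
Its *digits* are $e_j=a_j-2a_{j-1}$. The triangle inequality gives $|e_j|\le3$. We define a stream for every gate. The Boolean circuit will compute only the digits.

*Inputs.* Take $a_j=\lfloor2^jv\rfloor$. The digits are the bits of the input, padded with zeros.

Now consider a gate whose inputs have streams $a,a'$ with digits $e,e'$.

*Sums.* Put $c_j=0$ for $j\le0$, and
$$c_j=\left\lfloor\frac{a_{j+2}+a'_{j+2}+2}{4}\right\rfloor\qquad(j\ge1).$$
The two input errors contribute at most $1/2$ in total, and rounding contributes at most $1/2$. So $c$ is a stream for the sum.

The digit $c_j-2c_{j-1}$ lies in $[-3,3]$, so it is determined by its residue modulo 8. For fixed $j$, this residue is determined by $a_{j+2}+a'_{j+2}$ modulo 32 and $a_{j+1}+a'_{j+1}$ modulo 16. Since $a_i=\sum_{l\le i}2^{i-l}e_l$, it depends only on the input digits with indices $j-2,\dots,j+2$.

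*Maxima.* Put $c_j=\max(a_j,a'_j)$. This is a stream for the maximum. The differences $\Delta_j=a_j-a'_j$ satisfy
$$\Delta_j=2\Delta_{j-1}+e_j-e'_j,\qquad |e_j-e'_j|\le6.$$
Thus $\Delta_{j-1}\ge6$ implies $\Delta_j\ge6$, and symmetrically for $-6$. Let the *state* $\sigma_j$ be $\Delta_j$ truncated to $[-6,6]$, so $\sigma_0=0$.

- If $\sigma_{j-1}=6$, the state is unchanged and the output digit is $e_j$.
- If $\sigma_{j-1}=-6$, the state is unchanged and the output digit is $e'_j$.
- Otherwise $\Delta_{j-1}=\sigma_{j-1}$, so $\Delta_j$ is known exactly. The output digit is $e'_j+\max(\Delta_j,0)-2\max(\Delta_{j-1},0)$.

In every case, the new state and digit depend only on $\sigma_{j-1},e_j,e'_j$.

*Depth.* The height of a gate is the length of a longest path to it from an input. For a gate of height $h$, use one constant-size Boolean cell for each index $1\le j\le B+2+2(d-h)$. The cell computes digit $j$ and, for a maximum, the state $\sigma_j$. These ranges include all digits that later gates need.

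Give this cell the rank $3h+j$. Every cell reads only cells of smaller rank, and all ranks are at most $3d+B+2$. So all digits are computed in depth $O(d+b)$.

Finally, if $V$ is the integer output of $C$ and $a$ is its stream, then $|4V-a_{B+2}|\le1$. We recover $a_{B+2}$ from its digits by a constant number of ripple-carry additions and subtractions, and round $a_{B+2}/4$ to the nearest integer. This adds depth $O(B)$. ∎

## 4 Modulators to Trees and Linear Depth Circuits

Call a graph a *triangular cactus* if each of its blocks has at most three vertices. Such a graph need not be connected, and it has treewidth at most 2.

**Theorem 4.** *Each of the following problems has exponent exactly $s_{\rm F}$. In particular, any one of them has exponent less than 1 if and only if the LD-C-SETH is false.*

1. *SAT and MaxSAT with a modulator to treewidth $c$, for any fixed $c\ge2$; to pathwidth $c$, for any fixed $c\ge3$; or to tree-depth $c\log|\phi|$, for any fixed $c>0$.*
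2. *$q$-Coloring for any fixed $q\ge3$, and Weighted Independent Set with unary weights, on $\mathcal C+kv$. Here $\mathcal C$ is any class of bounded clique-width that contains all forests.*
3. *Max Cut with a modulator to treewidth $c$, for any fixed $c\ge1$.*
4. *Independent Set on $\mathcal C+kv$, for any class $\mathcal C$ of bounded clique-width that contains all triangular cacti.*
5. *Weight-$k$ satisfiability of formulas on $N$ variables, measured against $N^k$.*

For items 1–4, the upper bounds express the question "does this assignment to the modulator extend to a solution?" as a formula of polynomial size. The lower bounds make the smallest structure in each range evaluate an arbitrary formula.

*Proof of Theorem 4.* For items 1–4, the upper bounds are Lemma 7, and the lower bounds are Lemmas 8–11 and 13. The statement about the LD-C-SETH follows from Lemma 1.

Item 5 uses the standard encodings, as in [17]. In one direction, describe the $k$ true variables by distinct indices of $\lceil\log_2N\rceil$ bits. This gives a formula of polynomial size with at most $(2N)^k$ assignments. That is at most $N^{(1+\eta)k}$ unless $N$ is bounded in terms of $\eta$.

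In the other direction, split $n$ variables into $k=\lceil\sqrt n\rceil$ groups of size at most $k$. Introduce a variable for each assignment to a group, and require a true variable in every group. Replace each old variable by the disjunction of the group assignments that make it true. Then $N^k\le2^{n+o(n)}$, and the size grows by a factor of $2^{o(n)}$. ∎

With $\eta$ fixed, all reductions for items 1–4 take polynomial time and change the parameter linearly. Formula satisfiability has a $2^{o(n)}|\Phi|^{O(1)}$ algorithm if and only if $\mathrm{W[SAT]}=\mathrm{FPT}$, where $o(\cdot)$ is effective; see [18, Theorem 2] and its proof. We obtain the following.

**Corollary 5.** *Any problem in items 1–4 can be solved in time $2^{o(k)}|I|^{O(1)}$ if and only if $\mathrm{W[SAT]}=\mathrm{FPT}$.*

### 4.1 Upper Bounds

We eliminate the variables outside the modulator as in [17], and then apply Theorem 3.

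**Lemma 6.** *Suppose we are given a CNF formula $\phi$, a set $M$, an elimination forest of $\phi-M$ of depth $O(\log|\phi|)$, and a target $t$. In polynomial time we can construct a formula on $M$ that is true exactly on the assignments that extend to one satisfying at least $t$ clauses.*

*Proof.* Assign every clause not contained in $M$ to its lowest variable in the forest. For a node $v$ and an assignment $\rho$ to its proper ancestors, define
$$E_{v,\rho}=\max_{a\in\{0,1\}}\Big(0+\sum_{C\text{ assigned to }v}C|_{\rho,v=a}+\sum_{u\text{ child of }v}E_{u,(\rho,v=a)}\Big).$$
A restricted clause is a constant or a maximum of literals over $M$, read as numbers in $\{0,1\}$. By induction, $E_{v,\rho}$ is the largest number of clauses assigned to the subtree of $v$ that can be satisfied, given $\rho$ and the values on $M$.

By Kraft's inequality, expressions of depths $d_1,d_2,\dots$ can be added in depth $\lceil\log_2\sum_i2^{d_i}\rceil$. Let $h_v$ be the number of levels in the subtree of $v$. Let $\ell_v$ be its number of nodes plus twice the total length of its clauses. We claim that
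$$2^{\operatorname{depth}(E_{v,\rho})}\le4^{h_v}\ell_v.$$
Indeed, by induction the summands satisfy $\sum_i2^{d_i}\le4^{h_v-1}\ell_v$. The ceiling and the outer maximum each cost a factor of at most 2.

Add the expressions of the roots and the clauses contained in $M$. The result is a tropical formula of depth $O(\log|\phi|)$ with one-bit inputs. Apply Theorem 3, compare the output with $t$, and unfold the circuit. ∎

**Lemma 7.** *All problems in items 1–4 have exponent at most $s_{\rm F}$.*

*Proof.* Item 1 follows from Lemma 6. For Max Cut, use the clauses $(y_u\lor y_v)$ and $(\neg y_u\lor\neg y_v)$ for each edge $uv$. The primal graph is the input graph, and the number of satisfied clauses is the number of edges plus the size of the cut.

For Weighted Independent Set, compute a clique-width expression of $G-M$ with $c=O(1)$ labels. Use a variable $y_v$ for each vertex of $G$. Use also a variable $z_{t,i}$ for each node $t$ of the expression and each label $i$. Add the following hard clauses:

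- $y_v\to z_{t,i}$, if $t$ creates $v$ with label $i$;
- $z_{t',i}\to z_{t,\rho(i)}$, if $t'$ is a child of $t$, where $\rho$ is the relabeling performed at $t$ (the identity if there is none);
- $\neg z_{t,i}\lor\neg z_{t,j}$, if $t$ joins the labels $i$ and $j$;
- $\neg y_u\lor\neg y_v$, for each edge $uv$ that meets $M$.

The first two types force $z_{t,i}$ to be true whenever a selected vertex has label $i$ at $t$, and they force nothing else. Hence $y$ extends to a solution exactly when it describes an independent set.

Delete the variables $y_u$ with $u\in M$. The rest has a tree decomposition along the expression. The bag of $t$ holds the $z$-variables of $t$ and of its parent, and $y_v$ if $t$ creates $v$. So the bags have size at most $2c+1$. Now add $w(v)$ copies of each unit clause $y_v$, repeat each hard clause $1+\sum_vw(v)$ times, and apply Lemma 6. This also covers item 4.

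For $q$-Coloring, take one copy of the hard clauses for each color, and add $\bigvee_ay_{v,a}$ for each $v\notin M$. The bags now have size at most $q(2c+1)$. Lemma 6 gives a formula in the variables $y_{u,a}$ with $u\in M$. Replace $y_{u,a}$ by the atom $[x_u=a]$ and apply Lemma 2. ∎

### 4.2 SAT with Treewidth Two and Pathwidth Three

**Lemma 8.** *The problems in item 1 have exponent at least $s_{\rm F}$.*

*Proof.* Let $\Phi$ be a formula with negations only at the leaves. Its variables form the modulator.

For treewidth, introduce a variable $y_g$ for each gate $g$. Add clauses expressing $y_g\to\ell$ for a leaf with literal $\ell$, and $y_g\to y_a\land y_b$ or $y_g\to y_a\lor y_b$ for a gate with children $a,b$. Require the output variable to be true. The primal graph outside the modulator is a triangular cactus. It has tree-depth $O(\log|\Phi|)$, so padding with polynomially many fresh unit clauses also gives the tree-depth statement.

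For pathwidth, balance $\Phi$ and take its width-5 permutation program. Regard the five states as elements of $\{0,1\}^3$. The cube is connected, so the transpositions along its edges generate all permutations of its vertices. Each instruction is therefore a constant-length sequence of steps of the form "if $x_i=b$, apply this edge transposition".

Such a step can change only one specified bit of the state. Introduce a fresh variable for the new value of that bit. Add clauses that define it from $x_i$ and the three current state variables. Unit clauses fix the initial state and the accepting state. Each step gives a bag of four variables, and these bags form a path decomposition of width 3. ∎

### 4.3 Coloring and Feedback Vertex Set

We may give a list of allowed colors to each vertex outside $M$. To remove the lists afterwards, add a $q$-clique to $M$ and join each vertex to the clique vertices that represent its forbidden colors.

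Consider a rooted tree $T$ with lists and with edges to $M$. For a coloring $x$ of $M$, let $P_x(T)$ be the set of colors that the root takes in proper list colorings of $T$ compatible with $x$. Call $T$ an *$a$-signal* for a predicate $g$ if
$$P_x(T)=\{a\}\text{ when }g(x)\text{ is true},\qquad |P_x(T)|\ge2\text{ when }g(x)\text{ is false}.$$
Such a tree forbids the color $a$ at its parent when $g$ is true, and forbids nothing otherwise. Adding a parent with list $\{a,b\}$ turns an $a$-signal into a $b$-signal, so we can choose the color of a signal freely.

**Lemma 9.** *For $q\ge3$, the exponent of $q$-Coloring on Forest$+kv$ is at least $s_{\rm F}$.*

*Proof.* By Lemma 2 we may start from a $q$-ary formula $\Phi$. Let $M$ be an independent set with one vertex for each variable. Since $\neg[x_u=c]$ is a disjunction of atoms, we can write $\neg\Phi$ using only atoms, conjunctions and disjunctions. We build a signal for each subformula.

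- For an atom $[x_u=c]$, choose $a,b$ so that $a,b,c$ are distinct. Take a vertex with list $\{a,c\}$ adjacent to $u$, and give it a parent with list $\{a,b\}$. If $x_u=c$, the parent is forced to take $b$. Otherwise the child can take $c$, and the parent keeps both colors.
- For a disjunction, place two 1-signals below a root with list $\{1,3\}$. This is a 3-signal.
- For a conjunction, place a 1-signal and a 2-signal below a root with list $\{1,2,3\}$. This is a 3-signal.

Finally, place a 1-signal for $\neg\Phi$ below a root with list $\{1\}$. A coloring $x$ extends to this tree exactly when $\Phi(x)$ is true. ∎

### 4.4 Weighted Independent Set and Max Cut

**Lemma 10.** *Weighted Independent Set on Forest$+kv$ has exponent at least $s_{\rm F}$. This holds even if $M$ is independent and all vertices outside $M$ have weight 1.*

*Proof.* Balance the given formula, and rewrite it with binary NOR gates and leaves $\neg x_i$. Its depth $d$ remains logarithmic. Let $M=\{u_1,\dots,u_k\}$, and identify an assignment $x$ with the set $\{u_i:x_i=1\}$.

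For a forest $F$ with edges to $M$, let $\alpha_x(F)$ be its independence number after deleting the neighbors of this set. For a tree $T$ with root $r$, put
$$\beta_x(T)=\alpha_x(T)-\alpha_x(T-r)\in\{0,1\}.$$
Let $\langle T_1,\dots,T_m\rangle$ consist of fresh copies of $T_1,\dots,T_m$ below a new root that has no neighbor in $M$. Copies keep their edges to $M$. For this tree $T$, distinguishing whether the root is selected gives
$$\alpha_x(T)=\sum_i\alpha_x(T_i)+\beta_x(T),\qquad\beta_x(T)=\operatorname{NOR}\big(\beta_x(T_1),\dots,\beta_x(T_m)\big).\tag{1}$$

For a leaf $g=\neg x_i$, let $T_g$ be a single vertex adjacent to $u_i$. For $g=\operatorname{NOR}(a,b)$, let $T_g=\langle T_a,T_b\rangle$. In both cases put $\overline T_g=\langle T_g\rangle$. By (1), $\beta_x(T_g)=g(x)$ and $\beta_x(\overline T_g)=1-g(x)$.

We next construct a forest $C_g$ such that
$$A_g(x):=\alpha_x(T_g)+\alpha_x(\overline T_g)+\alpha_x(C_g)=c_g-\sum_iw_{g,i}x_i\tag{2}$$
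for non-negative integers $c_g$ and $w_{g,i}$. For a leaf $\neg x_i$, the empty forest gives $A_g=2-x_i$. For $g=\operatorname{NOR}(a,b)$, let $C_g$ be the disjoint union of
$$\langle T_a,\overline T_b\rangle,\quad\langle\overline T_a,T_b\rangle,\quad\langle\overline T_a,\overline T_b\rangle,\quad\overline T_a,\quad\overline T_b,$$
three copies of $C_a$, and three copies of $C_b$.

Among $T_g$ and the first three trees of this list, exactly one has $\beta_x=1$. Also, (1) gives $\alpha_x(\overline T_g)=\alpha_x(T_a)+\alpha_x(T_b)+1$. Each of $T_a,\overline T_a,T_b,\overline T_b$ is counted three times in total. Therefore
$$A_g=3A_a+3A_b+2,$$
which proves (2). The total number of vertices in $T_g,\overline T_g,C_g$ satisfies $N_g=3N_a+3N_b+6$. So all sizes and coefficients are $O(6^d)$, which is polynomial.

Let $g$ be the output gate. Let $F$ consist of $C_g$ and two copies of $T_g$, and give $u_i$ the weight $w_{g,i}$. Since $\alpha_x(\overline T_g)=\alpha_x(T_g)+1-g(x)$, the best independent set with trace $x$ on $M$ has weight
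$$\sum_iw_{g,i}x_i+\alpha_x(F)=c_g-1+g(x).$$
The target $c_g$ is reached exactly when the formula is satisfiable. ∎

**Lemma 11.** *Max Cut on simple unweighted Forest$+kv$ graphs has exponent at least $s_{\rm F}$.*

*Proof.* Take an instance $(G,w)$ from Lemma 10. For $y\in\{0,1\}^{V(G)}$, put
$$Q(y)=\sum_vw(v)y_v-\sum_{uv\in E(G)}y_uy_v.$$
Every edge has an endpoint of weight 1. If both endpoints are selected, unselecting that one does not decrease $Q$. So $\max Q$ is the maximum weight of an independent set. Moreover,
$$2Q(y)=\operatorname{cut}_G(y)+\sum_v\lambda_vy_v,\qquad\lambda_v=2w(v)-\deg(v).$$

Add a vertex $z$, which we may assume lies on side 0 of the cut. If $\lambda_v>0$, connect $v$ to $z$ by $\lambda_v$ new paths of length 3. Each contributes $2+y_v$ when its inner vertices are placed optimally. If $\lambda_v<0$, use $|\lambda_v|$ new paths of length 2, each of which contributes $2-y_v$.

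The maximum cut of the new graph is $2\max Q$ plus a known constant. Deleting $M\cup\{z\}$ leaves a forest. ∎

### 4.5 Unweighted Independent Set

Without weights, we need all encodings of assignments to have the same size. We use the balanced encoding of [9], as does [17].

Given $\eta>0$, choose $r,t$ with $2^r\le\binom{2t}{t}$ and $2t\le(1+\eta)r$. Split $n$ Boolean variables into $g=\lceil n/r\rceil$ groups. Let $M$ be an independent set made of $g$ groups of $2t$ vertices, so $|M|\le(1+\eta)n+O(1)$. For each group, fix a surjection from its $t$-subsets onto the assignments to its variables. Call $S\subseteq M$ *balanced* if it has exactly $t$ vertices in each group. A balanced set encodes an assignment $x(S)$.

Let $H$ be a graph with edges to $M$. We say that $H$ *realizes* a predicate $f$ with value $L$ if $\alpha(H)\le L$ and, for all $S\subseteq M$ with $|S|\ge gt$,
$$\alpha(H-N(S))=L\iff S\text{ is balanced and }f(x(S))\text{ is true}.$$

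**Lemma 12.** *Suppose $H$ realizes $f$ with value $L$. Let $G$ consist of $M$ and $|M|+1$ copies of $H$. Then $\alpha(G)\ge(|M|+1)L+gt$ if and only if $f$ is satisfiable.*

*Proof.* A satisfying assignment gives such an independent set directly. Conversely, take an independent set of this size, with trace $S$ on $M$. If $\alpha(H-N(S))<L$, its size is at most $(|M|+1)(L-1)+|M|$, which is too small. So $\alpha(H-N(S))=L$ and $|S|\ge gt$. Hence $S$ is balanced and $f(x(S))$ is true. ∎

**Lemma 13.** *Independent Set with a modulator to a triangular cactus has exponent at least $s_{\rm F}$.*

*Proof.* Let $\Phi$ have negations only at the leaves. For a $t$-subset $Y$ of a group, let $D_Y$ be the conjunction of the conditions $u\notin S$ over the vertices $u$ of that group outside $Y$. Replace each literal of $\Phi$ by the disjunction of those $D_Y$ for which $Y$ makes it true. For each group, also require that some $D_Y$ holds.

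The result $\Psi$ is a monotone formula in the conditions $u\notin S$. It forces $S$ to have at most $t$ vertices per group. So for $|S|\ge gt$, it is true exactly when $S$ is balanced and $\Phi(x(S))$ is true.

We realize it with the gate gadgets that [17] uses for block graphs. Each gate $h$ of $\Psi$ receives a clique containing an output vertex $o_h$.

- For a leaf $u\notin S$, the clique has one other vertex, adjacent to $u$.
- For a conjunction of $a,b$, it has one other vertex, adjacent to $o_a$ and $o_b$.
- For a disjunction of $a,b$, it has two other vertices, adjacent to $o_a$ and $o_b$ respectively.

The output vertices form an independent set that meets every clique and avoids $N(S)$. By induction, the subgraph for $h$ has such a set that also avoids $o_h$ exactly when $h$ is true. Delete the output vertex of the root. We obtain a triangular cactus that realizes $\Phi$, with $L$ equal to the number of gates of $\Psi$. Apply Lemma 12. ∎

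### 4.6 Below the Thresholds

Given an odd cycle transversal of size $k$, a minimum vertex cover can be found in time $1.5214^kn^{O(1)}$ [20]. Every feedback vertex set is an odd cycle transversal. So item 4 cannot be extended to forests unless the LD-C-SETH is false. For SAT, we have the following weaker obstacle.

**Proposition 14.** *Suppose $\phi-M$ is a forest or has pathwidth at most 2. Then the assignments to $M$ that extend to solutions of $\phi$ are recognized by an $\mathrm{ACC}^0$ circuit of size $|\phi|^{O(1)}$.*

*Proof.* Take a path decomposition of width at most 2 with distinct consecutive bags. Consecutive bags share at most two variables. So $x$ extends exactly when a product of $4\times4$ Boolean matrices, one per bag, is nonzero. Each entry is a disjunction of at most eight CNF formulas in $x$.

Products in a finite monoid whose groups are all solvable can be computed in $\mathrm{ACC}^0$ [6]. Let $\Gamma$ be a group of $4\times4$ Boolean matrices, with identity element $E$. The Boolean row space of $E$ is generated by four rows, so it has at most four join-irreducible elements. The group acts on this space by join-preserving bijections and permutes these elements. If $A\in\Gamma$ fixes all of them, it fixes the whole space, and so $A=EA=E$. Thus $\Gamma$ embeds in $S_4$ and is solvable.

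For a forest, check the clauses inside $M$ separately. Fix $x$ and consider a minimal subtree whose clauses are unsatisfiable. At any vertex, each of the two truth values is excluded by a unit clause or by a single branch. By minimality, the subtree is a path. It therefore suffices to check the polynomially many paths of the forest as above. ∎

## 5 Modulators to Paths and CNF-SAT

A *linear forest* is a disjoint union of paths. Let $s_q$ be the exponent of $q$-Coloring with a modulator to a linear forest, and put $\theta_q=\frac1q\log_q(q^q-1)<1$.

**Theorem 15.** *For every $q\ge3$,*
$$s_{\rm CNF}\le s_q\le\max(s_{\rm CNF},\theta_q).$$
*In particular, the following statements are equivalent:*

1. *(The CNF-SETH is false.) For some $\varepsilon>0$, CNF-SAT can be solved in time $(2-\varepsilon)^n|\phi|^{O(1)}$.*
2. *For some $\varepsilon>0$, $q$-Coloring with a modulator of size $k$ to a linear forest can be solved in time $(q-\varepsilon)^kn^{O(1)}$.*

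The upper bound differs from those of Section 4, because we do not translate the instance into a single formula. We solve one part of the search space with a CNF-SAT algorithm and branch on the rest.

*Proof of Theorem 15.* The two inequalities are Lemmas 16 and 17. ∎

### 5.1 Lower Bound

As in [15], we use one path to exclude one partial coloring.

**Lemma 16.** $s_{\rm CNF}\le s_q$.

*Proof.* By Lemma 2 we may start from a $q$-ary CNF. Let $M$ be an independent set with one vertex per variable. For each pattern we build a signal, in the sense of Section 4.3, that is a path rooted at an endpoint.

A single vertex with a one-element list is a signal for the constant true. Suppose we have a signal for $g$ and want one for $g\land[x_u=c]$. Choose $a,b$ so that $a,b,c$ are distinct, and convert the signal to an $a$-signal.

Append a vertex with list $\{a,b,c\}$ that is adjacent to $u$. Its set of possible colors is nonempty and is never $\{a\}$. It equals $\{b\}$ exactly when $g$ is true and $x_u=c$. Appending a further vertex with list $\{a,b\}$ gives the required $a$-signal.

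After the last atom of the pattern, append a vertex whose list contains only the color of the signal. The resulting path is uncolorable exactly when $x$ extends the pattern. ∎

### 5.2 Upper Bound

**Lemma 17.** $s_q\le\max(s_{\rm CNF},\theta_q)$.

*Proof.* Let $G$ have $n$ vertices, and orient each path of $G-M$. We describe a recursive algorithm. In each call, some vertices of $M$ are precolored and the others are *free*.

**Tests.** For each vertex $v\notin M$ we define a test that queries the colors of free vertices. A vertex of $M$ is *known* if it is precolored or has already been queried by this test.

The test walks along the path, starting at $v$. At each vertex it forms a set $A$ of available colors. It starts from $[q]$ and removes the colors of all known neighbors in $M$. Except at $v$, it also removes the color forced at the preceding vertex. It then queries the unknown neighbors in $M$ one at a time and removes their colors from $A$.

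- As soon as $A$ is empty, the test *fails*.
- If all neighbors in $M$ are known and $|A|\ge2$, the test *passes*.
- If all are known and $|A|=1$, that color is forced and the test moves to the next vertex. It passes if the path ends.

We claim that a proper coloring of $G[M]$ extends to $G$ exactly when all tests pass. A failed test exhibits an uncolorable subpath. Conversely, suppose a path $v_1,v_2,\dots$ is uncolorable. Let $P_j$ be the set of colors that $v_j$ takes in valid colorings of $v_1,\dots,v_j$. Take the first $j$ with $P_j=\emptyset$, and the least $i\le j$ such that $P_i,\dots,P_{j-1}$ are all singletons. Then $i=1$ or $|P_{i-1}|\ge2$, so earlier vertices do not restrict $v_i$. The test at $v_i$ therefore computes $P_i,\dots,P_j$ and fails.

**Long tests are rare.** View a test as a $q$-ary decision tree. We claim that every internal node has a leaf at most $q$ levels below it. At an internal node, both $A$ and the set $U$ of unknown neighbors of the current vertex are nonempty.

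- If $|U|\ge|A|$, answer the next $|A|$ queries with the distinct colors of $A$. The test fails.
- If $|U|<|A|$, then $|A|\ge2$. Answer all queries to $U$ with one color, chosen outside $A$ if possible. If $A\ne[q]$, then $A$ is unchanged. If $A=[q]$, then $q-1\ge2$ colors remain. In both cases the test passes.

Thus an internal node has at most $q^q-1$ internal descendants exactly $q$ levels below it. If $w$ is a multiple of $q$, each tree has at most
$$(q^q-1)^{w/q}=q^{\theta_qw}$$
internal nodes at depth $w$. Call these nodes *long*.

**The algorithm.** Fix $s>\max(s_{\rm CNF},\theta_q)$. Let $w$ be the least positive multiple of $q$ with $n\le q^{(s-\theta_q)w}$. Then $w=O(\log n)$, and all the trees together have at most $q^{sw}$ long nodes.

Build every tree down to depth $w$, in polynomial time. Each node represents a partial assignment to the free vertices. Form a $q$-ary CNF whose patterns exclude

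1. monochromatic edges of $G[M]$,
2. failing leaves of depth at most $w$, and
3. long nodes.

If this CNF is satisfiable, accept. Otherwise, make a recursive call for each long node, with its $w$ queried vertices added to the precoloring. Accept if some call accepts.

A solution of the CNF is proper on $G[M]$ and passes all tests, so it extends to $G$. Conversely, a coloring that extends to $G$ either satisfies the CNF or reaches a long node. So the algorithm is correct.

There are at most $q^{sjw}$ calls at recursion depth $j$. Each has $k-jw$ free vertices, and by Lemma 2 it solves its CNF in time $q^{s(k-jw)}n^{O(1)}$. The total time is $q^{sk}n^{O(1)}$. ∎

## 6 Unweighted Interval Graphs and Ordered Programs

Weighted Independent Set on Interval$+kv$ graphs belongs to the fourth class of [17], which corresponds to nondeterministic branching programs. Without weights, the greedy algorithm is deterministic. It is also order-preserving: starting further to the left never makes it finish further to the right. These two properties characterize the problem.

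An *ordered program* has a state set $[w]$, an initial state, a threshold $\tau\in[w]$, and a sequence of instructions $(i,f_0,f_1)$. The maps $f_0,f_1:[w]\to[w]$ are non-decreasing and are given as tables. On input $x$, the instruction applies $f_{x_i}$ to the current state. The program accepts if its final state is at most $\tau$. Let $s_{\rm OP}$ be the exponent of satisfiability for ordered programs.

**Theorem 18.** *Independent Set on Interval$+kv$ graphs has exponent exactly $s_{\rm OP}$, and $s_{\rm F}\le s_{\rm OP}$.*

Thus beating brute force for this problem would refute the LD-C-SETH. In the other direction, a faster satisfiability algorithm for deterministic branching programs would suffice to beat it.

*Proof of Theorem 18.* Combine Lemmas 19 and 20. ∎

### 6.1 Lower Bound

**Lemma 19.** *Independent Set on Interval$+kv$ graphs has exponent at least $s_{\rm OP}$.*

*Proof.* Use the balanced encoding of Section 4.5. By adding identity instructions, we may assume that the program reads a variable from every group.

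An *arc* $p\to p'$ in layer $j$ is the interval $[jw+p,\,(j+1)w+p')$, where $p,p'\in[w]$. All arcs of layer $j$ contain the point $(j+1)w$. An arc $p\to p'$ and an arc $r\to r'$ in the next layer are disjoint exactly when $p'\le r$. Arcs that are two or more layers apart are always disjoint.

Layer 0 has a single arc from the initial state to itself. The last layer has the single arc $\tau\to\tau$. Between them there is one layer for each instruction $(i,f_0,f_1)$. For each state $p$ and each $t$-subset $Y$ of the group of $x_i$, this layer has an arc $p\to f_b(p)$, where $b$ is the value that $Y$ gives to $x_i$. This arc is adjacent to the vertices of the group outside $Y$.

Let $H$ be the resulting interval graph and let $L$ be the number of layers, so $\alpha(H)\le L$. If $\alpha(H-N(S))=L$, every layer has an available arc. Then $S$ has at most $t$ vertices in each group, so $|S|\ge gt$ implies that $S$ is balanced.

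For balanced $S$, the available arcs are exactly the transitions of the program on $x(S)$. An accepting run gives $L$ disjoint arcs. Conversely, take $L$ disjoint arcs, one per layer. Since the maps are non-decreasing, induction shows that each chosen arc ends at a state at least as large as the state of the run. The last layer then forces the final state of the run to be at most $\tau$.

So $H$ realizes the program, and Lemma 12 applies. ∎

### 6.2 Upper Bound

**Lemma 20.** *Formula satisfiability and Independent Set on Interval$+kv$ graphs both have exponent at most $s_{\rm OP}$.*

*Proof.* We allow rational numbers as states. Only polynomially many will occur, and they can be renumbered at the end.

**Evaluating a formula.** Let $\Psi$ have negations only at the leaves, and let $a<b$. We build a sequence of instructions $D(\Psi,a,b)$ that fixes all states outside $(a,b]$. It sends $b$ to $a$ if $\Psi(x)$ is true, and to $b$ otherwise.

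- For a literal or constant, collapse $[a,b]$ to $a$ if it is true, and apply the identity otherwise.
- For $\Psi_1\lor\Psi_2$, run $D(\Psi_1,a,b)$ and then $D(\Psi_2,a,b)$.
- For $\Psi_1\land\Psi_2$, put $z=(a+b)/2$. Run $D(\Psi_1,z,b)$, then $D(\Psi_2,a,z)$, and then collapse $[z,b]$ to $b$.

All these maps are non-decreasing, and correctness follows by induction. Taking $D(\Psi,1,2)$ with initial state 2 and threshold 1 proves $s_{\rm F}\le s_{\rm OP}$.

**Applying a map.** Suppose $h_x:[m]\to[m]$ is non-decreasing for each $x$, and each predicate $h_x(p)<y$ has a formula of polynomial size. We can apply $h_x$ with an ordered program as follows. First apply $z\mapsto\min(\lceil z\rceil+m,2m)$, which sends $p\in[m]$ to $m+p$. Then, for $p=1,\dots,m$ in order, run
$$D\big([h_x(p)<y],\,y-1,\,y\big)\qquad\text{for }y=m+p,\ m+p-1,\dots,2.$$
Suppose the original state is $p$. Rounds before $p$ do not touch the state $m+p$. Round $p$ moves it down to $h_x(p)$. A later round $p'$ moves only states larger than $h_x(p')\ge h_x(p)$. So the final state is $h_x(p)$.

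**The greedy algorithm.** Represent $G-M$ by half-open intervals with endpoints in $[m-1]$, where $m=O(n)$ [7]. Let $x$ describe a set $S\subseteq M$. Let $h_x(p)$ be the least right endpoint of an interval outside $N(S)$ that starts at or after $p$. Put $h_x(p)=m$ if there is none. This map satisfies the conditions above. By the correctness of the greedy algorithm, there are $j$ disjoint intervals outside $N(S)$ exactly when $h_x^{\,j}(1)<m$.

Let $T$ be the target size. For each $\ell\in\{0,\dots,k\}$, build a program that starts in state 1 and applies $h_x$ exactly $\max(T-\ell,0)$ times. It then applies one more map, which is the identity if $S$ is an independent set of size $\ell$, and the constant $m$ otherwise. The threshold is $m-1$.

These $k+1$ programs have $k$ variables and polynomial size. One of them is satisfiable if and only if $\alpha(G)\ge T$. ∎

## References

1. E. Allender, D. A. M. Barrington, T. Chakraborty, S. Datta, S. Roy. Planar and grid graph reachability problems. *Theory Comput. Syst.*, 2009.
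2. E. Allender, A. Krebs, P. McKenzie. Better complexity bounds for cost register automata. *Theory Comput. Syst.*, 2019.
3. J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
4. A. Avizienis. Signed-digit number representations for fast parallel arithmetic. *IRE Trans. Electron. Comput.*, 1961.
5. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.*, 1989.
6. D. A. M. Barrington, D. Thérien. Finite monoids and the fine structure of NC¹. *J. ACM*, 1988.
7. K. S. Booth, G. S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *J. Comput. Syst. Sci.*, 1976.
8. B. Courcelle, S. Olariu. Upper bounds to the clique width of graphs. *Discrete Appl. Math.*, 2000.
9. M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, M. Wahlström. On problems as hard as CNF-SAT. *ACM Trans. Algorithms*, 2016.
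10. M. Cygan et al. *Parameterized Algorithms*. Springer, 2015.
11. B. C. Esmer, J. Focke, D. Marx, P. Rzążewski. Fundamental problems on bounded-treewidth graphs: the real source of hardness. *ICALP*, 2024.
12. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
13. S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
14. F. Hegerfeld, S. Kratsch. Towards exact structural thresholds for parameterized complexity. *IPEC*, 2022.
15. L. Jaffke, B. M. P. Jansen. Fine-grained parameterized complexity analysis of graph coloring problems. *Discrete Appl. Math.*, 2023.
16. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
17. M. Lampis. Circuits and backdoors: five shades of the SETH. arXiv:2407.09683.
18. M. Lampis, M. Vasilakis. The primal pathwidth ETH. arXiv:2612.30809, 2026.
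19. D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms*, 2018.
20. D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan, S. Saurabh. Faster parameterized algorithms using linear programming. *ACM Trans. Algorithms*, 2014.
21. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B*, 2006.
22. R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. *J. Algorithms*, 2005.
23. P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. *Hawaii Int. Conf. System Sciences*, 1971.
24. K. S. Trivedi, M. D. Ercegovac. On-line algorithms for division and multiplication. *IEEE Trans. Comput.*, 1977.
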